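\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{defn}[equation]{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ee}{\mathbf{e}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Complete mappings built from a power map]{Determination of the complete mappings of $\F_{q^n}$ built from a power map and linear maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $n$ be arbitrary, and let $e<q^n$ have base-$q$ digit sum $d\ge2$. For $q\ge 9d^{5n}$ we determine all permutation polynomials over $\F_{q^n}$ of the form $X^e+L(X)$, and all complete mappings of the form $L_1\circ X^e\circ L_2+L_3$, where $L$ and the $L_i$ are $\F_q$-linear and $L_1,L_2$ are bijective. For each string of digits, only finitely many characteristics are excluded, none larger than $d^n$. Every such complete mapping comes from a Dickson polynomial over a subfield. In particular, $d$ must be a prime for which $d-1$ divides $2n$.
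\end{abstract}

\maketitle

\section{Introduction}

A function $f$ from a finite field to itself is a \emph{complete mapping} if both $f(X)$ and $f(X)+X$ are bijective. The notion comes from Mann's construction of orthogonal Latin squares \cite{Mann}. Complete mappings given by simple formulas are rare. For instance, Cohen \cite{Cohen} proved the conjecture of Chowla and Zassenhaus that $\F_p$ has no complete mapping of degree $d\ge2$ when $p$ is large compared to $d$.

The analogous statement fails in higher dimensions. View $\F_{q^n}$ as an $\F_q$-vector space. Then $X^e$ is a homogeneous polynomial map whose degree $d$ is the sum of the base-$q$ digits of $e$, and $\gamma X^{q+2}$ is a cubic complete mapping of $\F_{q^2}$ for suitable $q$ and $\gamma$. Ding, Xiong and Zieve \cite{DXZ} showed that for $(n,d)=(2,3)$ there are no other non-additive homogeneous examples, up to conjugacy. One step of their proof determines the linear maps $L$ for which $X^{q+2}+L(X)$ is bijective.

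In this paper we determine the bijections $X^e+L(X)$, and the resulting complete mappings, in every dimension $n$ and every degree $d$. Throughout, $q$ is a power of a prime $p$, and
\[
e=\sum_{i=0}^{n-1}e_iq^i,\qquad d=\sum_{i=0}^{n-1} e_i,\qquad
\Delta=\prod_{\omega\in\mathbb{C},\ \omega^n=1}\ \sum_{i=0}^{n-1} e_i\omega^i,
\]
where the $e_i$ are nonnegative integers. Thus $\Delta$ is an integer which depends only on the $e_i$, and $|\Delta|\le d^n$. Our hypothesis is that
\begin{equation}\label{hyp}
d\ge2,\qquad q\ge9d^{5n},\qquad\text{and either $\Delta=0$ or $p\nmid\Delta$.}
\end{equation}

We first describe the examples which occur.

\begin{defn}\label{adm}
Suppose that $d\ne p$ is an odd prime, $t\in\{1,2\}$, and $Q$ is a power of $q$ with $Q^{(d-1)/t}=q^n$. Then we call
\[
M(X):=X^{1+t(q^n-1)/(Q-1)}
\]
a \emph{norm monomial}. We call $c$ \emph{admissible} for $M$ if $c=(1-\zeta)\alpha+(1-\zeta^{-1})\beta$, where $\zeta\in\overline{\F}_q^{\,*}$ has order $d$, the polynomial $(X-\alpha)(X-\beta)$ lies in $\F_Q[X]$, and one of the following holds:
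\begin{itemize}
\item[(\ref{adm}.1)] $t=1$, $[\F_Q(c):\F_Q]=d-1$, and if $d=3$ then $\alpha\beta=0$;
\item[(\ref{adm}.2)] $d\ge5$, $[\F_Q(c):\F_Q]=(d-1)/2$, and $\alpha=\beta$.
\end{itemize}
\end{defn}

Two maps $f,g$ on $\F_{q^n}$ are \emph{$\F_q$-linearly conjugate} if $f=L^{-1}\circ g\circ L$ for an $\F_q$-linear bijection $L$. Here is the main result.

\begin{thm}\label{cm}
Assume \eqref{hyp}, and let $L_1,L_2,L_3$ be\/ $\F_q$-linear maps on\/ $\F_{q^n}$, with $L_1$ and $L_2$ bijective. Then $L_1\circ X^e\circ L_2+L_3$ is a complete mapping of\/ $\F_{q^n}$ if and only if it is\/ $\F_q$-linearly conjugate to
\[
\frac{M(X)+cX}{c'-c},
\]
where $M$ is a norm monomial, $c\ne c'$, and each of $c,c'$ is either zero or admissible for $M$.
\end{thm}

We deduce this from the following classification of permutation polynomials.

\begin{thm}\label{pp}
Assume \eqref{hyp}, and let $L(X)=\sum_{a=0}^{n-1}c_aX^{q^a}\in\F_{q^n}[X]$ be nonzero. Then $f(X):=X^e+L(X)$ permutes\/ $\F_{q^n}$ if and only if
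\[
f(X)\equiv\bigl(M(X)+cX\bigr)\circ X^{q^j}\pmod{X^{q^n}-X}
\]
for some $j\ge0$, some norm monomial $M$, and some $c$ admissible for $M$.
\end{thm}

When $q=p$, the last condition in \eqref{hyp} follows from the second, and $d$ is the algebraic degree of $X^e$. This gives a higher-dimensional counterpart of Cohen's theorem for monomials.

\begin{cor}
Let $X^e$ have algebraic degree $d\ge2$ on\/ $\F_{p^n}$, where $p\ge9d^{5n}$. Unless $d$ is an odd prime with $(d-1)\mid 2n$, no nonzero additive map $L$ makes $X^e+L(X)$ bijective, and so no $\gamma X^e$ is a complete mapping.
\end{cor}

\begin{rmk}
The examples arise by applying Zieve's subfield construction \cite[Thm.~1.1]{Z} to Dickson polynomials, and the exponents $Q+2$ and $2Q+3$ appear in \cite{Z}. The exponent $1+(q^n-1)/(q-1)$ was studied in \cite{WLHZ,FLWW}. Bartoli, Giulietti, Quoos and Zini \cite{BGQZ} classified its complete permutation monomials when $n+1$ is prime and $q>(n+1)^4$. Our contribution is that no other exponent and no other linear map occurs. For work on $X^e+L(X)$ in characteristic $2$, see \cite{PC,LX}.
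\end{rmk}

\begin{rmk}
We do not treat the characteristics which divide a nonzero $\Delta$, or exponents with large digits. Further examples exist in both situations, such as $X^{q^2+q+2}+cX$ over $\F_{q^3}$ for even $q$, and binomials with Niho exponents over $\F_{q^2}$; see \cite{Z}.
\end{rmk}

Our proof looks for a component of the variety $f(x)=f(y)$ which is defined over $\F_q$ by examining its points at infinity, as Hayes \cite{Hayes} did for curves. In a toric model these points form a finite abelian group. Explicit curves at infinity show that certain pairs of them lie on the same component, and we join a point to its Frobenius image by a chain of such curves. Newton polytopes were used by Esterov \cite{Esterov} to study monodromy groups of sparse systems with generic coefficients. Here the coefficients are arbitrary, and the examples occur only for special ones.

Section~2 contains background results and the case $\Delta=0$. The points at infinity are introduced in Section~3, and Sections~4 and~5 supply the chains and the curves. We prove Theorem~\ref{pp} in Section~6 and Theorem~\ref{cm} in Section~7.

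\section{Preliminary results}

In this section we fix notation, recall the results we need, and treat the case $\Delta=0$. We assume \eqref{hyp} from now on, and $f$ is as in Theorem~\ref{pp}.
\begin{itemize}
\item $\K:=\overline{\F}_q$, $T:=(\K^*)^n$, and indices lie in $\Z/n\Z$.
\item $R:=\Z[\sigma]/(\sigma^n-1)$ and $\eps:=\sum e_i\sigma^i$, so that multiplication by $\eps$ on $R$ has determinant $\Delta$.
\item For $m=\sum m_i\sigma^i$ we put $|m|:=\sum m_i$ and $x^m:=\prod x_i^{m_i}$.
\item $c_{ij}:=c_{j-i}^{q^i}$, and $F\colon\K^n\to\K^n$ has coordinates $F_i(x):=x^{\sigma^i\eps}+\sum_jc_{ij}x_j$.
\item $\Phi(x)_i:=x_{i-1}^q$, and $\cW:=\{(x,y):F(x)=F(y)\}$.
\end{itemize}
After a linear change of coordinates, $\Phi$ is the usual $q$-Frobenius map. It commutes with $F$. Its fixed points are the $(x,x^q,\dots,x^{q^{n-1}})$ with $x\in\F_{q^n}$, and $F$ acts on them as $f$.

\begin{lemma}\label{count}
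If $f$ permutes\/ $\F_{q^n}$, then every $\Phi$-stable irreducible component of $\cW$ lies in the diagonal.
\end{lemma}

\begin{proof}
Any other such component is an absolutely irreducible $\F_q$-variety of some dimension $s\in[n,2n]$ and degree at most $\delta:=d^n$. Since $q>2(s+1)\delta^2$, by \cite[Thm.~7.1]{CM} it has at least $q^s-\delta^2q^{s-1/2}-5\delta^{13/3}q^{s-1}$ rational points. At most $\delta q^{s-1}$ of them are on the diagonal, by \cite[Lemma~2.1]{CM}. Since $q\ge9\delta^5$, some rational point is off the diagonal, so $f$ is not injective.
\end{proof}

The Dickson polynomials are defined by $\cD_D(U+V,UV)=U^D+V^D$. For $D$ prime and $a\in\F_Q$, the polynomial $\cD_D(X,a)$ permutes $\F_Q$ if $Q\not\equiv\pm1\pmod D$, and also if $a=0$ and $Q\not\equiv1\pmod D$. The next result combines theorems of Schur and Burnside with the determination of the prime-degree polynomials having solvable monodromy group; see \cite[Ch.~6]{LMT} and \cite[Appendix]{Mu}.

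\begin{lemma}\label{dickson}
Let $K$ be a subfield of\/ $\K$. Let $H\in K[X]$ be monic of degree $D$ coprime to $p$, with $H(0)=0$. Suppose that $H$ is not a composition of lower-degree polynomials in $K[X]$, and that $(H(X)-H(Y))/(X-Y)$ is reducible over\/ $\K$. Then $D$ is an odd prime and
\begin{equation}\label{H}
\begin{split}
H(X)&=\cD_D(X+\alpha+\beta,\alpha\beta)-\alpha^D-\beta^D\\
&=\prod_{\zeta^D=1}\bigl(X+(1-\zeta)\alpha+(1-\zeta^{-1})\beta\bigr),
\end{split}
\end{equation}
where $\alpha+\beta$ and $\alpha\beta$ lie in $K$, and $\alpha\beta=0$ if $D=3$.
\end{lemma}

\begin{rmk}\label{roots}
The factors in \eqref{H} indexed by $\zeta\ne\zeta'$ agree just when $\beta=\zeta\zeta'\alpha$. So if $H\ne X^D$, then either all roots of $H$ are simple, or one is simple and the others are double. In the latter case the simple root is $0$ just when $\alpha=\beta$. Also, if $\alpha\beta\ne0$ and $\zeta\ne1$, then the branches $Y\approx\zeta X$ and $Y\approx\zeta^{-1}X$ of $H(X)=H(Y)$ at infinity lie on one irreducible conic.
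\end{rmk}

\begin{lemma}\label{singular}
If $\Delta=0$ then $f$ does not permute\/ $\F_{q^n}$.
\end{lemma}

\begin{proof}
Suppose it does. Then $F$ is dominant, since otherwise its image has at most $d^nq^{n-1}$ rational points. Over a dense open set $U$, the map $F$ is a purely inseparable map followed by a finite \'etale cover. Consider the Frobenius coset in the arithmetic monodromy group of this cover. Over this coset the number of fixed points has mean $1$. Its mean square is the number of $\Phi$-stable components of $\cW$ over $U$, which is $1$ by Lemma~\ref{count}. So every element of the coset has a fixed point.

Let $\varphi$ be a lift of Frobenius to the algebraic closure of $\F_q((s))$, and let $b$ generate $\F_{q^n}^*$. Choose $y_0\in b/s+\F_{q^n}[[s]]$ so that $y:=(\varphi^i(y_0))_i$ lies in $U$. Then $y=F(x)$ for some $x$ with $x_i=\varphi(x_{i-1})$ for all $i$. The $x_i$ have a common valuation, which must be negative, so each $y_i/x^{\sigma^i\eps}$ is a unit with residue $1$.

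Since $\Delta=0$, some cyclotomic polynomial $\Psi\ne X-1$ divides both $X^n-1$ and $\sum e_iX^i$. Put $\kappa(X):=(X^n-1)/\Psi(X)$. Then $\kappa(\sigma)\eps=0$, so $y^{\kappa(\sigma)}$ has residue $1$. This says that $b^{\kappa(q)}=1$, which is false.
\end{proof}

\section{Points at infinity}

In Sections 3--5 we assume that $f$ permutes $\F_{q^n}$, that $p\nmid\Delta$, and that $c_0\ne0$. In this section we translate Lemma~\ref{count} into a statement about the group
\[
E:=\{g\in T: g^{\sigma^i\eps}=1\text{ for all }i\}=\operatorname{Hom}(R/\eps R,\K^*),
\]
which has order $|\Delta|$. Fix an injective homomorphism $\ee\colon\Delta^{-1}\Z/\Z\to\K^*$, and define $\gamma_i\in E$ by
\[
\gamma_i^m:=\ee\bigl((m/\eps)_i\bigr)\qquad(m\in R).
\]
The $\gamma_i$ are the cyclic shifts of $\gamma_0$, and $\Phi(\gamma_i)=\gamma_{i+1}^q$. They generate $E$, since their common kernel is $\eps R$. Also $E$ contains $(\zeta,\dots,\zeta)$ whenever $\zeta^d=1$. Since $d\mid\Delta$, it follows that $d$ divides the order of $\gamma_0$.

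For each pair $(i,j)$ with $c_{ij}\ne0$, put $\chi_{ij}:=\sigma^j-\sigma^i\eps$. Since $|\chi_{ij}|=1-d<0$, these vectors span a real cone $\Sigma$ which contains no line. Let $S:=\operatorname{Spec}\K[\Sigma\cap R]$. This is a normal affine toric variety \cite[\S2.1]{Fulton}, whose points are the monoid homomorphisms $m\mapsto z^m$ from $\Sigma\cap R$ to $(\K,\cdot)$. Let $o$ be the point with $o^m=0$ for all $m\ne0$. The torus $T$ acts on $S$, and the natural map $\pi\colon T\to S$ is the quotient by a subtorus followed by an open immersion.

Put $P_i(z):=1+\sum_jc_{ij}z^{\chi_{ij}}$, so that $F_i(x)=x^{\sigma^i\eps}P_i(\pi(x))$. Let $Z$ be the set of $(z,g)\in S\times T$ which satisfy
\begin{equation}\label{Z}
g^{\sigma^i\eps}P_i(gz)=P_i(z)\qquad\text{for all }i
\end{equation}
and at which the Jacobian of \eqref{Z} with respect to $g$ is invertible. Then $Z$ is \'etale over $S$, hence normal, so its connected components are irreducible. Since $p\nmid\Delta$, the fiber of $Z$ over $o$ is $E$. For $g,g'\in E$, write $g\sim g'$ if $(o,g)$ and $(o,g')$ lie on the same component of $Z$. The map $\Phi$ acts on $S$ by $\Phi(z)^m=(z^{\sigma^{-1}m})^q$. It preserves $Z$, and hence preserves $\sim$.

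\begin{lemma}\label{key}
No $g\in E\setminus\{1\}$ satisfies $g\sim\Phi(g)$. In particular, $d$ is odd.
\end{lemma}

\begin{proof}
Otherwise the component $Z_1$ through $(o,g)$ is $\Phi$-stable. It dominates $S$, so $Z_1\times_ST$ is nonempty and irreducible. The map $(x,g')\mapsto(x,g'x)$ identifies $Z_1\times_ST$ with a $\Phi$-stable open subset of $\cW$. This subset is not in the diagonal, since $g'$ is not identically $1$ on $Z_1$. That contradicts Lemma~\ref{count}. If $d$ were even then $p$ would be odd, and $\Phi$ would fix $(-1,\dots,-1)\in E$.
\end{proof}

\section{Chains of equivalent points}

In this section we show that two kinds of equivalences are incompatible with Lemma~\ref{key}. Here we write $E$ and its coordinates additively. A \emph{transvection} is a linear map $1+v\phi\colon g\mapsto g+\phi(g)v$, where the vector $v$ and the linear form $\phi$ are nonzero and $\phi(v)=0$.

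\begin{lemma}\label{transv}
Let $V$ be the $\ell$-torsion subgroup of $E$, with $\ell$ prime. There is no nonempty list of transvections $1+v_i\phi_i$ of $V$ such that all of these hold:
\begin{itemize}
\item $g\sim g+\phi_i(g)v_i$ for all $g\in V$ and all $i$;
\item the span $V'$ of the $v_i$ is $\Phi$-stable;
\item no $\phi_i$ vanishes on $V'$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose there is such a list, indexed by $1\le i\le s$. Let $w$ be the product of $2s$ maps $1+t\,v_i\phi_i$ obtained by running twice through the list, with a separate parameter $t$ in each factor. Then $\det(w-\Phi)$ has degree at most $1$ in each parameter. By Lemma~\ref{key} it has no zero with all parameters in $\F_\ell$, so it is a nonzero constant.

Now extend scalars to $\overline{\F}_\ell$, extending $\Phi$ linearly. Choose $g$ in the span of the $v_i$ with all $\phi_i(g)$ and $\phi_i(\Phi g)$ nonzero, and write $\Phi g-g=\sum a_iv_i$. Go from $g$ to $\Phi g$ by adding in turn $b_1v_1,\dots,b_sv_s$ and then $(a_1-b_1)v_1,\dots,(a_s-b_s)v_s$. A step in the direction $v_i$ is effected by some $1+t\,v_i\phi_i$ provided that $\phi_i$ is nonzero where the step begins. These $2s$ conditions are Zariski open in $(b_i)$. The first $s$ hold at $(b_i)=0$, and the last $s$ hold at $(b_i)=(a_i)$, so all of them hold for some $(b_i)$. Thus $wg=\Phi g$ for some values of the parameters, a contradiction.
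\end{proof}

\begin{lemma}\label{moves}
For a prime $\ell$, let $V$ be the $\ell$-primary part of $E$, and let $v_0$ generate $V\cap\langle\gamma_0\rangle$. For some prime $\ell\mid d$, one of the following fails:
\begin{itemize}
\item $v_0$ has the same order as its coordinate $(v_0)_0$;
\item $g\sim g'$ whenever $g,g'\in V$ satisfy $g'-g\in\langle v_0\rangle$ and $g_0,g'_0\ne0$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose both hold for every $\ell\mid d$. Choose $\ell\mid d$ so that the order $m$ of $v_0$ is as large as possible. Since $d$ is odd and divides the order of $\gamma_0$, either $m\ge5$ or $m=d=3$. The shifts $v_i$ of $v_0$ generate $V$. Applying $\Phi$, we see that both properties hold with any index $i$ in place of $0$. Let $J$ be the subgroup of $\Z/n\Z$ generated by the support of $v_0$. Then $V=\bigoplus V_C$, where $C$ runs over the cosets of $J$, and $V_C:=\langle v_i:i\in C\rangle$ is supported on $C$.

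First suppose $m\ge5$. Write $i\to j$ if $(v_j)_i\ne0$. Let $V_i^s$ be the group of those $g\in V$ which vanish at every index reachable from $i$ in at most $s$ steps. We claim that $g\sim g'$ whenever $g'-g\in\langle v_i\rangle$ and $g,g'\notin V_i^s$. The case $s=0$ is our hypothesis. For the inductive step, note that each coset of $\langle v_i\rangle$ has exactly one element with $i$-th coordinate zero. So it suffices to show that if $g_i=0$ and $g\notin V_i^s$, then $g\sim g+bv_i$ for some $b=\pm1$.

Choose $j$ with $i\to j$ and $g\notin V_j^{s-1}$. Since $\ell$ is odd, we can choose $b=\pm1$ with $g+bv_i\notin V_j^{s-1}$. For $a\in\Z/m\Z$, the chain
\[
g\sim g+av_j\sim g+av_j+bv_i\sim g+bv_i
\]
is valid if its two middle terms lie outside $V_j^{s-1}$ and have nonzero $i$-th coordinates. The condition $(av_j)_i\ne0$ excludes at most $m/\ell$ values of $a$. Each of the other three conditions excludes at most one value, because $(v_j)_j$ and $(bv_i)_i$ have order $m$. Since $3+m/\ell<m$, the claim follows.

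For large $s$, the claim allows us to add any multiple of $v_i$, as long as the component in $V_{i+J}$ is nonzero before and after. A finite connected Cayley graph stays connected when one vertex is removed. Hence all elements of $V$ which have a nonzero component in every $V_C$ are equivalent. They form a $\Phi$-stable set, contrary to Lemma~\ref{key}.

Now suppose $m=d=3$. View $V$ inside $\F_3^n$, and normalize so that $(v_i)_i=1$. The reflections $r_i(g):=g+g_iv_i$ generate a group $\mathcal G$ which is normalized by $\Phi$ and maps each element of $V$ to an equivalent one. A nonzero subspace stable under $\mathcal G$ and $\Phi$ contains some $v_i$, so it equals $V$. If $\mathcal G$ contained a transvection, then the list of all its transvections would violate Lemma~\ref{transv}. So it contains none.

For reflections $r=1+v\phi$ and $r'=1+v'\phi'$ in $\mathcal G$, where $\phi(v)=\phi'(v')=1$, put $[r,r']:=\phi(v')\phi'(v)$. If $\phi(v')\ne0=\phi'(v)$, then $(rr')^2=1-\phi(v')v\phi'$ is a transvection. So $\phi(v')$ and $\phi'(v)$ vanish together. Join $r$ and $r'$ by an edge with sign $[r,r']$ when they do not vanish.

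We claim that the product of the signs along any closed walk is $1$. A shortest counterexample is a cycle $s_1,s_2,\dots$ without chords. Write $s_i=1+u_i\phi_i$ and $b_{ij}=\phi_i(u_j)$. If the cycle is a triangle, then comparing $s_1s_2s_1$ with $s_3$ shows that $b_{32}+b_{12}b_{31}$ and $b_{23}+b_{21}b_{13}$ vanish together. Thus $b_{32}b_{12}b_{31}=b_{23}b_{21}b_{13}$, and the product is $1$. If the cycle is longer, then replacing $s_2,s_3$ by the single vertex $s_3s_2s_3$ gives a shorter closed walk with the same product. This proves the claim. It follows that there is a homomorphism $\psi\colon J\to\{\pm1\}$ with $(v_0)_{-k}=\psi(k)(v_0)_k$ for all $k\in J$.

Suppose $\psi$ is trivial. Then $r_iv_j=\pm r_jv_i$ whenever $r_i$ and $r_j$ are joined, and also $r_iv_i=-v_i$. So the vectors $\pm v_i$ with $i\in C$ lie in one orbit of $\langle r_i:i\in C\rangle$, and this group fixes the other summands of $V$. A sum $g$ of one $v_i$ from each coset $C$ then satisfies $g\sim\Phi(g)$, a contradiction.

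Suppose $\psi$ is nontrivial. The all-one vector lies in $V$, so the indicator function of $J$ lies in $V_J$. The map $(g_k)\mapsto(\psi(k)g_{-k})$ sends $v_i$ to $\pm v_{-i}$ for $i\in J$, so also $\psi\in V_J$. Every $g\in V$ satisfies $\sum_je_jg_{i+j}=0$ for all $i$. Since $\sum e_j=3$, these two vectors force $\eps$ to be supported on one coset of $\ker\psi$. The same is then true of $1/\eps$, and hence of $v_0$. This is impossible, since the support of $v_0$ contains $0$ and generates $J$.
\end{proof}

\section{Curves at infinity}

In this section we use curves in $Z$ to produce equivalences, and we show that Section~4 leaves only Dickson polynomials. We return to multiplicative notation. Put $\chi:=\chi_{00}=1-\eps$, so that $g^\chi=g_0$ for $g\in E$.

Choose $\theta\in T$ and a face of the convex hull of the $\chi_{ij}$ which contains $\chi$. Let $\cF$ be the set of $\chi_{ij}$ on this face, let $I$ be the set of indices $i$ which occur in them, and put
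\[
b_i:=\sum_{j:\ \chi_{ij}\in\cF}c_{ij}\theta^{\chi_{ij}}.
\]
We call $(\cF,\theta)$ a \emph{wall} if all of these hold:
\begin{itemize}
\item[(W1)] $(\chi'/\eps)_i$ takes a single value $\rho$ for $\chi'\in\cF$ and $i\in I$;
\item[(W2)] $\gamma_i=\gamma_0$ for $i\in I$, and $\chi'-\chi\in\eps R$ for $\chi'\in\cF$;
\item[(W3)] $\prod_{i\in I}(1+b_iX)=P(X)^\nu$, where $P(0)=1$, $P$ is squarefree of degree $r\ge1$, and either
\begin{itemize}
\item[(a)] $P$ is irreducible over a finite field $K$ and $\gcd(\nu r,\Delta)=1$; or
\item[(b)] $\nu r=2$, in which case we put $K:=\K$.
\end{itemize}
\end{itemize}
Fix a wall. Let $N$ be the order of $\gamma:=\gamma_0^\nu$, so that $d\mid N$. Write $\nu\rho=A/D$ in lowest terms with $D>0$. Then $D$ is the order of $\gamma^\chi$, so $D\mid N$. For $\xi\in\K^*$ put
\[
G_\xi(X,W):=W^DP(\xi XW^A)-P(X).
\]
Let $C_\xi$ and $\Gamma_\xi$ be the curves $G_\xi(X,W)=0$ and $G_\xi(X,w^{N/D})=0$ in $\K\times\K^*$. Their points with $X=0$ are given by $W^D=1$ and $w^N=1$. These points are smooth, with $X$ as a local parameter.

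\begin{lemma}\label{curve}
Let $g\in E$ and $\xi:=g^\chi$. If $(0,\ee(j/N))$ and $(0,\ee(j'/N))$ lie on the same irreducible component of\/ $\Gamma_\xi$, then $g\gamma^j\sim g\gamma^{j'}$.
\end{lemma}

\begin{proof}
The component stays irreducible after the substitution $X=v^{d-1}$, by Eisenstein's criterion. Define $z\in S$ by $z^m=\theta^mv^{-|m|}$ for $m$ in the cone spanned by $\cF$, and $z^m=0$ otherwise. Then $P_i(z)=1+b_iX$. Put $Y:=\xi Xw^{NA/D}$ and $U_i:=(1+b_iX)/(1+b_iY)$, so that $\prod_{i\in I}U_i=w^{\nu N}$. Define $\tilde g\in T$ by
\[
\tilde g^m:=g^m\,w^{\nu N\lambda_0}\prod_{i\in I}U_i^{\lambda_i-\lambda_0},\qquad\text{where }\lambda=m/\eps.
\]
The exponents are integers, by (W2) and the definition of $N$. We have $\tilde g^{\sigma^i\eps}=U_i$ for all $i$, and $\tilde g^{\chi'}=Y/X$ for $\chi'\in\cF$. So $(z,\tilde g)$ satisfies \eqref{Z}. At the two given points it takes the values $(o,g\gamma^j)$ and $(o,g\gamma^{j'})$, which lie in $Z$. Hence an irreducible curve maps into $Z$ and passes through both.
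\end{proof}

\begin{prop}\label{wall}
For every wall, $D=d$ is prime, $r\ge2$, and $P$ does not have the form $1+cX^2$. Moreover $B:=(d-1)/r$ lies in $\{1,2\}$, we have $\nu\rho=-B/d$, and
\[
H(X):=X\bigl(X^rP(1/X)\bigr)^B
\]
satisfies the conclusion of Lemma~\emph{\ref{dickson}} over $K$.
\end{prop}

\begin{proof}
Put $A^*:=D+rA$ and $Y:=\xi XW^A$. Call a component of $C_\xi$ \emph{moving} if $W$ is nonconstant on it. The moving components correspond to the irreducible factors of $G_\xi$ in $\K(W)[X]$, and we speak of places on their smooth projective models. The component through $(0,\omega)$ is moving unless $P(\xi\omega^AX)=P(X)$, which requires $(\xi\omega^A)^r=1$. The Newton polygon of $G_\xi$ at $W=0$ gives the following.
\begin{itemize}
\item If $A^*>0$ then $G_\xi\equiv-P(X)\pmod W$. So the zeros of $W$ on the moving components are simple, and $X$ maps them bijectively to the roots of $P$.
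\item If $A^*<0$ then the polygon is one segment, and $r\ord X=-A^*\ord W$ at each zero of $W$. Thus $(X,Y)=(0,\infty)$ there. If also $\gcd(D,r)=1$, then there is just one moving component, and $W$ has a zero of order $r$ on it.
\end{itemize}

\emph{Step 1: $N/D$ is a power of $2$, and equals $1$ unless $r=2$.} Let $\ell$ be a prime dividing $N/D$. Suppose that, for each $\xi$ of order $\ell$, the function $W$ is not an $\ell$-th power on the component of $C_\xi$ through $(0,1)$. By Kummer theory, the component of $\Gamma_\xi$ through $(0,1)$ is then stable under $w\mapsto\ee(1/\ell)w$. By Lemma~\ref{curve}, $g\sim g\gamma^{N/\ell}$ for every $g\in E$ of order $\ell$ with $g_0\ne1$. The element $\gamma^{N/\ell}$ is nontrivial, but its $0$-th coordinate is trivial. So its shifts, paired with the coordinate functions, give transvections which contradict Lemma~\ref{transv}.

If $\ell\nmid r$, then our supposition does hold. Indeed, the component is moving. If $r\le2$ then $W$ has degree at most $r<\ell$ on it. If $r>2$ then we are in case (a), so $\gcd(D,r)=1$ and $A^*\ne0$, and $W$ has a zero of order $1$ or $r$. Thus every prime factor of $N/D$ divides $r$. Since $N\mid\Delta$, Step~1 follows from (W3).

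As $d$ is odd, we get $d\mid D$. Hence $D\ge3$, and each of $A$, $D+A$ and $A^*$ is nonzero. We also note that if $P=1+cX^2$ then $G_1=c(W^{A^*}-1)X^2+(W^D-1)$. This is Eisenstein at any root of unity of order $d$. So in this case $C_1$ has one moving component, and its function field is not $\K(\sqrt W)$.

\emph{Step 2: each moving component of $C_1$ has irreducible preimage in $\Gamma_1$.} Otherwise $N/D$ is even, so $p$ is odd and $r=2$, and $W$ is a square on the component. Its function field is then $\K(\sqrt W)$. After scaling $X$ we have $P=1+bX+X^2$ with $b\ne0,\pm2$. The argument of Step~1 with $\ell=2$ shows that $W$ is also a square on the component of $C_{-1}$ through $(0,1)$, which is moving. Put $s:=D+A$. For $\xi=\pm1$, the discriminant of $G_\xi$ is
\[
(b^2-4)(W^{2s}+1)+4(W^{A^*}+W^D)-2\xi b^2W^s,
\]
which has five terms. It must equal $WS_\xi^2$ for a Laurent polynomial $S_\xi$. Then $(S_{-1}-S_1)(S_{-1}+S_1)$ is a nonzero monomial, so $S_1$ has at most two terms and $S_1^2$ has at most three. This is a contradiction.

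\emph{Step 3: the points $(0,\omega)$ with $\omega\ne1$ of odd order are not all on one component of $C_1$.} These points lie on moving components. If they were all on one, then we could apply Step~2 and Lemma~\ref{curve} with $g^\chi=1$. Together with Step~1, this would give both properties in Lemma~\ref{moves} for every $\ell\mid d$.

So $C_1$ has at least two moving components. Hence $r\ge2$ and $P\ne1+cX^2$. In case (b) there are exactly two.

Put $h(X):=X^DP(X)^A$, a separable rational function. Since $\gcd(A,D)=1$, the equations $W^A=Y/X$ and $W^D=P(X)/P(Y)$ identify $C_1$ birationally with the curve $h(X)=h(Y)$. By what we have just shown, the diagonal is its only component on which $W$ is constant.

\emph{Step 4: $A<0<A^*$.} Suppose instead that $A>0$ or $A^*<0$. If $A^*<0$ then we are in case (b) with $D$ even, since otherwise there is only one moving component.

The components of $h(X)=h(Y)$ correspond to the orbits of the geometric monodromy group of $h$ on ordered pairs of roots of $h(X)=y$, with $y$ transcendental. For distinct roots $x,x'$, let $\delta(x,x')$ count the other roots $u$ for which $(u,x)$ and $(u,x')$ lie in different orbits. This number is invariant under the arithmetic monodromy group over $K$. Let $\mathcal I$ be an inertia group at $y=0$. Let $\Omega$ be the set of the $D$ roots which specialize to $X=0$, and let $\Omega'$ be the set of the other roots. The group $\mathcal I$ acts on $\Omega$ through a regular cyclic group. The points in Step~3 correspond to the pairs in $\Omega$ which differ by a nontrivial element of odd order.

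The stabilizer in $\mathcal I$ of any $u\in\Omega'$ has index $A$ if $A>0$, and index $|A^*|$ if $A^*<0$. So its image in the cyclic group has index $1$ in the first case, and at most $2$ in the second. Therefore $\delta\le D-2$ on the pairs from Step~3.

On the other hand, $\delta(u,u')\ge D$ for some $u,u'\in\Omega'$. If $A>0$, then $Y=0$ at the zeros of $W$, and we take $u,u'$ specializing to roots of $P$ which belong to different moving components. If $A^*<0$, then both moving components pass through $(0,\infty)$, and $\mathcal I$ is transitive on $\Omega'$. So they divide $\Omega\times\{u\}$ into the two orbits of the index-two subgroup. We take $u'=\iota(u)$, where $\iota\in\mathcal I$ maps to a generator of the cyclic group.

In case (b), the points of Step~3 therefore avoid one of the two moving components, contrary to Step~3. In case (a) we have $A>0$, and $\operatorname{Gal}(\K/K)$ permutes the roots of $P$ transitively. It then permutes the moving components transitively, so $\delta$ is constant. This too is a contradiction.

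\emph{Step 5.} Put $B:=-A$ and $P^*(X):=X^rP(1/X)$. Then
\[
1/h(1/X)=X^{A^*}P^*(X)^B
\]
is a monic polynomial of degree $D$. Suppose it equals $H_2\circ H_1$ with $H_1,H_2\in K[X]$ of degree at least $2$. The curve $H_1(1/X)=H_1(1/Y)$ contains a moving component. At a zero of $W$ on it we get $H_1(b)=H_1(0)$ for a root $b$ of $P^*$, and in case (a) this then holds for all roots. Since $\gcd(A^*,B)=1$, the value $H_1(0)$ is a simple root of $H_2$. So $\deg H_1\ge D$ in case (a), and $\deg H_1\ge A^*+B>D/2$ in case (b). Both are impossible.

Thus Lemma~\ref{dickson} applies, and $D$ is prime, so $D=d$. Our polynomial has $r\ge2$ nonzero roots, all of multiplicity $B$. By Remark~\ref{roots}, $A^*=1$ and $B\le2$.
\end{proof}

\section{Bijections induced by $X^e+L(X)$}

In this section we prove Theorem~\ref{pp}.

\begin{proof}[Proof of the ``if'' implication]
Put $k:=(d-1)/t$. By \cite[Thm.~1.1]{Z}, $M(X)+cX$ permutes $\F_{q^n}$ if and only if $X\prod_{i=0}^{k-1}(X^t+c^{Q^i})$ permutes $\F_Q$. Let $H$ be as in \eqref{H} with $D=d$. It lies in $\F_Q[X]$ and vanishes at $-c$. By Remark~\ref{roots} and the condition on the degree of $c$, our polynomial equals $H$ when $t=1$. When $t=2$ its square is $H(X^2)=\cD_d(X,-\alpha)^2$, so it equals $\cD_d(X,-\alpha)$, where $\alpha\in\F_Q$. The condition on the degree of $c$ also shows that $Q\not\equiv\pm1\pmod d$ if $d\ge5$, and that $Q\not\equiv1\pmod3$ if $d=3$. So our polynomial permutes $\F_Q$.
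\end{proof}

\begin{proof}[Proof of the ``only if'' implication]
By Lemma~\ref{singular} we have $p\nmid\Delta$. After composing $f$ on the right with some $X^{q^j}$, we may assume that
\begin{equation}\label{min}
c_0\ne0,\qquad\text{and}\qquad e_0\le e_a\text{ whenever }c_a\ne0.
\end{equation}
If the supports of $(e_a)$ and $(c_a)$ generate a subgroup of index $b$ in $\Z/n\Z$, we replace $(q,n)$ by $(q^b,n/b)$. This preserves all our hypotheses, so we may assume that these supports generate $\Z/n\Z$.

In the Euclidean norm, $\|\chi_{ij}\|^2=1+\|\eps\|^2-2e_{j-i}\le\|\chi\|^2$. So $\chi$ is a vertex of the convex hull. We check that $\cF=\{\chi\}$ and $\theta=1$ form a wall. If $\chi_{ij}=\chi$, then $\chi/\eps+\sigma^i=\sigma^j/\eps$ has norm independent of $i$. This gives (W1).

Suppose also that $i\ne0$, and put $\tau:=\sigma^i$. Then $(1-\tau)\eps=1-\sigma^j$. Since $\eps$ is not a zero divisor, the same characters of $\langle\sigma\rangle$ are trivial on $\tau$ and on $\sigma^j$. So $\sigma^j=\tau^u$, where $0<u<\ord(\tau)$ and $u$ is coprime to $\ord(\tau)$. It follows that
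\begin{equation}\label{prog}
1-\tau\in\eps R\qquad\text{and}\qquad\eps=1+\tau+\dots+\tau^{u-1}+\eps',
\end{equation}
where $\tau\eps'=\eps'$ and $\eps'$ has nonnegative coefficients. The first assertion gives (W2). We check (W3) in each of two cases.

\medskip
\emph{Case 1: $u=1$ for every nonzero $i\in I$.} Then $I$ is the stabilizer of $\chi$ in $\Z/n\Z$. Put $k:=\#I$, $Q:=q^{n/k}$ and $c:=c_0$. The $b_i$ with $i\in I$ are $c,c^Q,\dots,c^{Q^{k-1}}$. Write $\eps=1+s\sum_{i\in I}\sigma^i$, and view $s$ in the group ring $\bar R$ of $(\Z/n\Z)/I$. By \eqref{prog}, $R/\eps R=\bar R/(1+ks)$, so $\gcd(k,\Delta)=1$. Thus (W3)(a) holds with $K=\F_Q$, $r=[\F_Q(c):\F_Q]$ and $\nu r=k$.

Apply Proposition~\ref{wall}, and put $t:=|s|$. Then $k\ge r\ge2$, so the coefficients of $s$ are nonnegative. From $1+kt=d=1+rB$ we get $\nu t=B\le2$, and so
\[
\Bigl(\frac{s}{1+ks}\Bigr)_0=-\rho=\frac{t}{1+kt}.
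\]
Reducing modulo $k^2$ gives $s_0-k(s^2)_0\equiv t-kt^2\pmod{k^2}$. Since $0\le s_0\le t\le2$, either $s_0=t$, or else $k=t=2$, $s_0=0$ and $(s^2)_0$ is odd.

In the latter event $(\Z/n\Z)/I$ has an element of order $2$, since $(s^2)_0=\sum s_is_{-i}$. So $Q$ is a square. Here $d=5$ and $B=2$, so $Q\equiv\pm1\pmod5$, and Remark~\ref{roots} gives $c=\alpha(2-\zeta-\zeta^{-1})$ with $\alpha\in\F_Q$. Then $c\in\F_Q$, contrary to $r\ge2$.

Hence $s=t$, so $X^e$ is a norm monomial. Its digit $e_0=1+t$ exceeds all the others, so $L(X)=cX$ by \eqref{min}. Finally, $-c$ is a root of $H$. By Lemma~\ref{dickson} and Remark~\ref{roots}, $c$ satisfies (\ref{adm}.1) if $B=1$, and (\ref{adm}.2) if $B=2$.

\medskip
\emph{Case 2: $u\ge2$ for some nonzero $i\in I$.} We show that this cannot happen. If $I$ had a third element, with corresponding data $\tau'$ and $u'$, then $(1-\tau')(1-\tau^u)=(1-\tau)(1-\tau'^{\,u'})$. Equivalently,
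\[
\tau'+\tau^u+\tau\tau'^{\,u'}=\tau+\tau'^{\,u'}+\tau'\tau^u.
\]
But $\tau$ equals none of the terms on the left. So $I=\{0,i\}$, and (W3)(b) holds. By Proposition~\ref{wall}, we have $r=2$, $d\in\{3,5\}$ and $\rho=-(d-1)/(2d)$. The element $\lambda:=\chi/\eps$ satisfies
\begin{equation}\label{lambda}
(1-\tau^u)\lambda=\tau^u-\tau.
\end{equation}

Suppose $\eps'\ne0$. Then $d=5$, $u=2$, $\ord(\tau)=3$, and $\eps'=\sigma^a(1+\tau+\tau^2)$ for some $a$. By \eqref{lambda}, the coefficients of $\lambda$ at $1,\tau,\tau^2$ are $-\frac25,-\frac25,\frac35$, and $\lambda$ is constant on each other coset of $\langle\tau\rangle$. Compare the coefficients of $1$ in $\eps\lambda=\chi$. If $\sigma^a\in\langle\tau\rangle$ we get $0=-1$. Otherwise we find that $\lambda$ has a coefficient $-\frac1{15}$, so $3\mid\Delta$. This is also false, because $R/\eps R$ is killed by $1-\tau$ and hence by $2+3\sigma^a$.

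Thus $\eps=1+\tau+\dots+\tau^{d-1}$. By \eqref{min}, the support of $(c_a)$ lies in that of $(e_a)$. So $\tau$ has order $n>d$, and $E$ consists of the vectors $(\zeta,\dots,\zeta)$ with $\zeta^d=1$. In particular $N=D=d$.

Put $\eta:=b_i/b_0\in\F_{q^n}$. By \eqref{H}, there is $\zeta$ of order $d$ such that $\eta=1+\zeta$ if $d=3$, and $\eta=2+\zeta+\zeta^{-1}$ if $d=5$. In both cases $\eta+\eta^{-1}=d-2$. Suppose $\eta\in\F_q$. Then either $\zeta^q=\zeta$, or $d=5$ and $\zeta^q=\zeta^{-1}$. By Remark~\ref{roots} and Lemma~\ref{curve}, the vector $(\zeta,\dots,\zeta)$ is then equivalent to its image under $\Phi$, contrary to Lemma~\ref{key}. So $\eta\notin\F_q$. Since $\gcd(i,n)=1$, it follows that $\eta^{q^i}=\eta^{-1}$.

We now construct a second wall, with $\cF=\{\chi,\tau\chi\}$. Each $-\chi_{jj'}$ is a sum of $d-1$ distinct powers of $\tau$. Give weight $2$ to $\tau^2,\dots,\tau^{d-1}$, weight $1$ to $\tau$ and $\tau^d$, and weight $0$ to the other powers. The only such sums of largest weight are $-\chi$ and $-\tau\chi$, so $\cF$ spans a face. Its index set is $\{0,i,2i\}$, and (W2) holds by \eqref{prog}.

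For (W1), we must show that $\lambda$ has coefficient $\rho$ at $\tau^{-1},1,\tau,\tau^2$. Define $j_0$ by $j_0d\equiv1\pmod n$ and $0<j_0<n$. By \eqref{lambda}, the coefficient of $\lambda$ at $\tau^{jd}$ is $\rho+1$ for $0<j<j_0$, and $\rho$ for $j_0\le j\le n$. Summing gives $n\rho+j_0-1=(1-d)/d$, so
\[
2j_0=\frac{2+n(d-1)}{d}\le n.
\]
The four required coefficients correspond to $j=n-j_0,\ n,\ j_0,\ 2j_0$, so they all equal $\rho$.

The vector $\chi$ occurs in $P_0$ and $P_i$, with coefficients $c_0$ and $\eta c_0$. So $\tau\chi$ occurs in $P_i$ and $P_{2i}$, with coefficients $c_0^{q^i}$ and $\eta^{-1}c_0^{q^i}$. Since $\chi$ and $\tau\chi$ are linearly independent, we can choose $\theta$ with $c_0\theta^\chi=1$ and $c_0^{q^i}\theta^{\tau\chi}=-\eta$. Then the new values of $b_0,b_i,b_{2i}$ are $1,0,-1$. Thus $(\cF,\theta)$ is a wall with $P^\nu=1-X^2$. Either $P=1-X^2$, or $p=2$ and $r=1$. Both contradict Proposition~\ref{wall}.
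\end{proof}

\section{Complete mappings}

In this section we deduce Theorem~\ref{cm}.

\begin{proof}[Proof of Theorem~\ref{cm}]
Let $M,c,c'$ be as in the theorem. One of $c,c'$ is admissible, so $Q\not\equiv1\pmod d$, as we saw in Section~6. The exponent of $M$ is coprime to $(q^n-1)/(Q-1)$ and congruent to $d$ modulo $Q-1$, so $M$ permutes $\F_{q^n}$. With Theorem~\ref{pp}, this shows that $M(X)+cX$ and $M(X)+c'X$ are both bijective. Hence $(M(X)+cX)/(c'-c)$ is a complete mapping, and so are its linear conjugates.

Conversely, suppose that $g:=L_1\circ X^e\circ L_2+L_3$ is a complete mapping. Put $L:=L_1^{-1}L_3L_2^{-1}$ and $L':=L+L_1^{-1}L_2^{-1}$. Then
\[
g=L_1\circ(X^e+L)\circ L_2\qquad\text{and}\qquad g+X=L_1\circ(X^e+L')\circ L_2,
\]
so $X^e+L$ and $X^e+L'$ are bijective. At least one of $L,L'$ is nonzero, so Theorem~\ref{pp} gives $X^e=M\circ\varphi$ as maps on $\F_{q^n}$, where $\varphi=X^{q^j}$. The digits of $e$ determine $M$ and $\varphi$. Hence $L=c\varphi$ and $L'=c'\varphi$, where $c\ne c'$ and each is zero or admissible for $M$. Since $L_1=L_2^{-1}(L'-L)^{-1}$, we conclude that
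\[
g=(\varphi L_2)^{-1}\circ\frac{M(X)+cX}{c'-c}\circ(\varphi L_2).\qedhere
\]
\end{proof}

\end{document}
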